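\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{defin}[teor]{Definition}
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\tQ}{\widetilde{\QQ}}
\newcommand{\bQ}{\overline{\QQ}}
\newcommand{\TS}{\RR^{3\times3}_{{\rm sym},0}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
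\newcommand{\vn}{\vc{n}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iTo}{\int_0^T\!\!\int_\Omega}
\newcommand{\iS}{\int_{S^2}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A simple existence proof for nonisothermal nematic flows\\
with the Ball--Majumdar free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler, self-contained proof of the theorem of Feireisl, Rocca,
Schimperna and Zarnescu on global weak solutions to the three-dimensional
nonisothermal Q-tensor system with the Ball--Majumdar free energy. Earlier
arguments control the singular term by a lower bound on the Hessian of the
potential, obtained from asymptotic expansions of integrals over the sphere.
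We use instead a weighted monotonicity inequality, proved by halving an angle
and completing a square. This inequality applies directly to difference
quotients. Weak solutions are therefore obtained in a single limit from a
system of ordinary differential equations, without regularizing the potential.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~76A15, 35D30, 35Q35.

\section{Introduction}\label{sec:intro}

Our purpose is to simplify the existence theory developed by Feireisl, Rocca,
Schimperna and Zarnescu \cite{FRSZ} for heat-conducting nematic liquid
crystals with the free energy
\[
 \mathcal F=\frac12|\nabla\QQ|^2+\vt f(\QQ)-\frac\lambda2|\QQ|^2
   -\vt\log\vt-a\vt^m .
\]
Here $\vt$ is the absolute temperature, and $\QQ$, an element of the space
$\TS$ of symmetric traceless matrices, records the second moments of the
molecular orientations. The potential $f$ of Ball and Majumdar \cite{BM} is
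$+\infty$ outside the bounded convex set
\[
 \calD=\{\QQ\in\TS:\ \QQ+\tfrac13\II\text{ is positive definite}\},
\]
which consists of the tensors with all eigenvalues in $(-1/3,2/3)$. On $\calD$,
\begin{equation}\label{f}
 f(\QQ)=\inf\Big\{\iS\rho\log\rho\dd\vn:\ \rho\ge0,\
   \iS\vn\otimes\vn\,\rho\dd\vn=\QQ+\tfrac13\II\Big\}.
\end{equation}
Taking the trace in the constraint shows that $\rho$ is a probability density.

The entropy balance bounds the molecular field
$\HH=\Delta\QQ+\lambda\QQ-\vt f'(\QQ)$ in $L^2$, where $f'$ is the gradient of
$f$ in $\TS$. The difficulty is to bound $\Delta\QQ$ and $\vt f'(\QQ)$
separately. Convexity of $f$ would suffice for constant $\vt$. For variable
$\vt$, the authors of \cite{FRSZ} establish
\begin{equation}\label{hess}
 f''(\QQ)[\VV,\VV]\ge c\,(f'(\QQ):\VV)^2 .
\end{equation}
They reduce to eigenvalues by theorems on isotropic functions, apply a
positivity criterion for matrices, and expand integrals over $S^2\times S^2$
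by Laplace's method, with a separate analysis of repeated eigenvalues. The
simplest proof of \eqref{hess} that we know of is due to Liu and Xu
\cite[Section~2.2]{LX}. They use Legendre duality to reduce it to a uniform
bound on the variance of $\log\rho$, where $\rho$ is optimal in \eqref{f}, and
then apply Laplace's method in two asymptotic regimes.

We replace \eqref{hess} by the inequality
\begin{equation}\label{key}
 \big(\alpha f'(\QQ)-\beta f'(\bQ)\big):(\QQ-\bQ)
   \ge-6\,\frac{(\alpha-\beta)^2}{\beta},
 \qquad \QQ,\bQ\in\calD,\quad \alpha\ge\beta>0 .
\end{equation}
Its proof takes a few lines and uses neither asymptotic analysis nor second
derivatives of $f$. As in \cite{LX}, a second moment of $\log\rho$ has to be
bounded, but one change of variables does this for all $\QQ$ at once.
Inequality \eqref{hess}, with $c=1/24$, is a by-product.

The form of \eqref{key} also simplifies the construction of solutions. The
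estimates in \cite{FRSZ} are formal, and the reader is asked to adapt the
approximation procedure of \cite{FRSZ0}, adding singular terms to keep the
temperature positive. We instead replace space derivatives by differences and
apply \eqref{key} to neighbouring cells of the grid. The approximate problem
is then a finite system of ordinary differential equations. Its energy and
entropy balances keep $\QQ$ in $\calD$ and $\vt$ positive, and the mesh size is
the only parameter to remove.

The notion of solution in \cite{FRSZ} includes the property
$\partial_t\QQ\in L^{12/7}$. The estimate in \cite[Section~3.2]{FRSZ} gives this
when the exponent $A$ in \eqref{A} below is at least $12$, and so does our main
argument. Since the theorem is stated for $A>9$, we cover the remaining range
in the Appendix, which is used for nothing else.

We close with some related work and the sources of our tools. The isothermal
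system with the potential \eqref{f} was studied by Wilkinson \cite{W}. Blow-up
rates of $f$ and $f'$ were obtained in \cite{LXZ}, and uniform expansions for
the optimal densities in \cite{WZZ}. The link between \eqref{hess} and a
variance also underlies the work of Bubeck and Eldan \cite{BE} on the entropic
barrier of a convex body. Our change of variables imitates the familiar bound
$\int\ee^{-\psi(x)/2}\le\int\ee^{-\psi(x/2)}=2^n\int\ee^{-\psi}$ for convex
$\psi$ on $\RR^n$ with $\psi(0)=0$. The weak formulation based on the total
energy comes from Bul\'\i\v cek, Feireisl and M\'alek \cite{BFM}. Our scheme
combines the staggered incompressibility constraint of Harlow and Welch
\cite{HW}, upwinding, and an entropy conservative flux in the sense of Tadmor
\cite{T}. Convergence of numerical schemes to weak solutions is known for the
isothermal Beris--Edwards system \cite{WY,BW} and for the compressible
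Navier--Stokes--Fourier system \cite{FLSY}.

\medskip\noindent
{\bf Plan of the paper.}~~Section~\ref{sec:model} presents the system, the
hypotheses and the existence theorem. Section~\ref{sec:proof} proves the
theorem in three steps: approximation, a priori estimates, and passage to the
limit. The properties of $f$ needed there, including \eqref{key}, are proved
independently in Section~\ref{sec:BM}.

\section{The mathematical problem}\label{sec:model}

\subsection{The equations}\label{subsec:eqn}

Let $\Omega=(\RR/2\pi\mathbb Z)^3$, let $T>0$ be arbitrary, and put
$\Omega_T=(0,T)\times\Omega$. Our conventions are
$(\nabla\vu)_{ij}=\partial_ju_i$, $(\Div\sigma)_i=\sum_j\partial_j\sigma_{ij}$,
$(\sigma\vu)_j=\sum_i\sigma_{ij}u_i$ and
$(\nabla\QQ\odot\nabla\QQ)_{ij}=\partial_i\QQ:\partial_j\QQ$. The velocity
$\vu$, the pressure $p$ and the tensor $\QQ$ obey

\medskip
\centerline{\textsc{Incompressibility, momentum and order parameter equations:}}
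\begin{gather}
 \Div\vu=0,\qquad \partial_t\vu+\Div(\vu\otimes\vu)=\Div\sigma,\label{mom}\\
 \partial_t\QQ+\vu\cdot\nabla\QQ=\SSS+\Gamma(\vt)\HH.\label{ord}
\end{gather}
Let $\DD$ and $\WW$ be the symmetric and skew parts of $\nabla\vu$, let
$\tQ=\QQ+\frac13\II$, and fix $\xi\in\RR$. The constitutive relations are
\begin{equation}\label{const}
\begin{aligned}
 \HH&=\LL-\BB,\qquad \LL=\Delta\QQ+\lambda\QQ,\qquad \BB=\vt f'(\QQ),\\
 \SSS&=(\xi\DD+\WW)\tQ+\tQ(\xi\DD-\WW)-2\xi(\QQ:\nabla\vu)\tQ,\\
 \Sigma&=2\xi(\HH:\QQ)\tQ-\xi(\HH\tQ+\tQ\HH)+\QQ\HH-\HH\QQ,\\
 \sigma&=2\mu(\vt)\DD+\Sigma-p\II-\nabla\QQ\odot\nabla\QQ .
\end{aligned}
\end{equation}
Cyclicity of the trace gives
\begin{equation}\label{cancel}
 \SSS\in\TS,\qquad \Sigma:\nabla\vu=-\HH:\SSS,
\end{equation}
and this remains true with any traceless matrix in place of $\nabla\vu$.

The total energy and the entropy are
\[
 E=\tfrac12|\vu|^2+\Phi+\ep,\qquad s=\eta-f(\QQ),
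\]
where
\[
 \Phi=\tfrac12|\nabla\QQ|^2-\tfrac\lambda2|\QQ|^2,\qquad
 \ep=\vt+a(m-1)\vt^m,\qquad \eta=1+\log\vt+ma\vt^{m-1}.
\]
We regard $\eta$ as a function of $\ep$. Then $\eta'(\ep)=1/\vt$, so $\eta$ is
concave. With $\hk(\vt)=\int_0^\vt\kappa$, the strong form of the model is
completed by the

\medskip
\centerline{\textsc{Heat equation:}}
\begin{equation}\label{heat}
 \partial_t\ep+\vu\cdot\nabla\ep=\Delta\hk(\vt)+r,\qquad
 r:=2\mu|\DD|^2+\Gamma|\HH|^2+\BB:(\SSS+\Gamma\HH).
\end{equation}
By \eqref{ord}, the last term of $r$ equals
$\vt(\partial_t+\vu\cdot\nabla)f(\QQ)$.

\subsection{Assumptions on coefficients and data}\label{subsec:hyp}

The hypotheses are those of \cite{FRSZ}. The potential is \eqref{f},
$\lambda\ge0$, $\mu\in C^1(\RR)$ lies between two positive constants, and
\[
 \kappa(\vt)=A_0+A_k\vt^k,\qquad \Gamma(\vt)=\Gamma_0+\Gamma_1\vt,
 \qquad a,A_0,A_k,\Gamma_0,\Gamma_1>0 .
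\]
The exponents satisfy
\begin{equation}\label{A}
 A:=k+\frac{2m}3>9,\qquad \frac32<m\le\frac{6k}5,
\end{equation}
and hence also
\begin{equation}\label{expo}
 k>5,\qquad k+1<A,\qquad \tfrac32m\le A,\qquad 2m-k\le A .
\end{equation}
For the initial data we require
\begin{gather*}
 \vu_0\in L^2(\Omega;\RR^3),\quad \Div\vu_0=0,\qquad
 \QQ_0\in H^1(\Omega;\TS),\quad f(\QQ_0)\in L^1(\Omega),\\
 \vt_0\in L^\infty(\Omega),\quad \operatorname{ess\,inf}\vt_0>0 .
\end{gather*}
The corresponding values of $\ep,E,s$ are denoted by $\ep_0,E_0,s_0$.

\subsection{Weak formulation and main result}\label{subsec:weak}

In the weak formulation, two relations take the place of \eqref{heat}.

\medskip
\centerline{\textsc{Total energy balance:}}
\begin{equation}\label{ener}
 \partial_tE+\Div(E\vu)-\Delta\hk(\vt)
  =\Div\big(\sigma\vu+\nabla\QQ:(\SSS+\Gamma\HH)\big).
\end{equation}

\centerline{\textsc{Integrated entropy inequality:}}
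\begin{equation}\label{entr}
 \int_0^t\!\!\io\frac1\vt\Big(2\mu|\DD|^2+\Gamma|\HH|^2
   +\frac{\kappa}{\vt}|\nabla\vt|^2\Big)\le\io\big(s(t)-s_0\big)
 \quad\text{for a.e. }t\in(0,T).
\end{equation}

We abbreviate $L^q(\Omega_T)$ to $L^q$, $L^2(0,T;H^1(\Omega))$ to $L^2H^1$, and
so on. The symbol $\|\cdot\|_q$ is reserved for the norm of $L^q(\Omega)$.

\begin{defin}\label{def:weak}
A weak solution is a quadruple $(\vu,p,\QQ,\vt)$ with $\QQ\in\calD$ and
$\vt>0$ almost everywhere, such that
\begin{gather*}
 \vu\in L^\infty L^2,\qquad \nabla\vu\in L^{2A/(A+1)},\qquad p\in L^{3/2},\\
 \QQ\in L^\infty H^1\cap L^2H^2,\qquad \partial_t\QQ\in L^{12/7},\\
 \vt\in L^A,\qquad \log\vt\in L^\infty L^1\cap L^2H^1,
\end{gather*}
$E$ is weakly continuous on $[0,T]$ in a Sobolev space of negative order,
equations \eqref{mom}, \eqref{ord} and \eqref{ener} hold in distributions, and
$(\vu,\QQ,E)|_{t=0}=(\vu_0,\QQ_0,E_0)$.
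\end{defin}

The following is the main result of \cite{FRSZ} (Theorem~2.2 there).

\begin{teor}\label{th:main}
Let the hypotheses of Subsection~\ref{subsec:hyp} hold. Then there is a weak
solution that satisfies \eqref{entr}.
\end{teor}

\begin{osse}
The solution constructed below also has $\nabla\vu\in L^2$ and $p\in L^{5/3}$.
\end{osse}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We use two results of Section~\ref{sec:BM}. One is \eqref{key}. The other is
Lemma~\ref{lem:basic}: on $\calD$, the function $f$ is smooth and bounded below,
has positive definite Hessian, and tends to $+\infty$ at $\partial\calD$.
Constants $c,C>0$ may depend on the data and on $T$, but not on the mesh size.

\subsection{The approximate problem}\label{subsec:approx}

Divide $\Omega$ into cubes of side $h=2\pi/n$. A \emph{grid function} is a
function that is constant on each cube. Set $\tau_iv=v(\cdot+h\vc e_i)$ and
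\[
 \partial_i^+=\frac{\tau_i-1}h,\quad \partial_i^-=\frac{1-\tau_i^{-1}}h,\quad
 \nabla_h=(\partial_i^+)_i,\quad \Div_h\vc g=\sum_i\partial_i^-g_i,\quad
 \Delta_h=\Div_h\nabla_h .
\]
Summation by parts follows from the product rule
\begin{equation}\label{prod}
 v\Div_h\vc g+\vc g\cdot\nabla_hv=\sum_i\partial_i^-(g_i\,\tau_iv).
\end{equation}
In particular, $\|\nabla_h^2v\|_2=\|\Delta_hv\|_2$. If $v$ is a grid function
with mean value $v_\Omega$, the Sobolev--Poincar\'e inequality for its
trilinear interpolant gives
\begin{equation}\label{sob}
 \|v-v_\Omega\|_6\le C\|\nabla_hv\|_2 .
\end{equation}

\noindent
{\bf Transport terms.}~~Let $V_h$ be the space of grid vector fields with
$\tr\nabla_h\vu=0$. For $\vu\in V_h$ put $w_i=\tau_iu_i$, so that
$\Div_h\vc w=0$. Given grid functions $\chi_i$ with values in $[0,1]$, let
$\widehat v_i=v+\chi_i(\tau_iv-v)$ and approximate $\vu\cdot\nabla v$ by
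\begin{equation}\label{transp}
 \calT v:=\sum_i\partial_i^-(w_i\widehat v_i)
  =\sum_i\Big(\chi_iw_i\partial_i^+v
     +\tau_i^{-1}\big[(1-\chi_i)w_i\partial_i^+v\big]\Big).
\end{equation}
The weights depend on the quantity transported. For $\vu$ we take
$\chi_i=\frac12$.

For scalars we take $\chi_i=0$ where $w_i\ge0$ and $\chi_i=1$ elsewhere. Then
$\calT v(x)$ is a combination of the differences $v(x)-v(x\pm h\vc e_i)$, with
nonnegative coefficients that depend continuously on $\vu$ and not on $v$.
Hence
\begin{equation}\label{upwind}
 \calT b(v)\ge b'(v)\,\calT v\qquad\text{for every concave $b$ of class $C^1$}.
\end{equation}

For $\QQ$ we put $g(y)=f(\QQ+y(\tau_i\QQ-\QQ))$ and take
\[
 \chi_i=\int_0^1y\,g''(y)\dd y\Big/\int_0^1g''(y)\dd y,
\]
with $\chi_i=\frac12$ if $\tau_i\QQ=\QQ$. Since $f''$ is continuous and positive
definite, $\chi_i$ is a continuous function of
$(\QQ,\tau_i\QQ)\in\calD\times\calD$. Integration by parts gives
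$g(1)-g(0)=\chi_ig'(0)+(1-\chi_i)g'(1)$, and so, by \eqref{transp},
\begin{equation}\label{tadmor}
 \io f'(\QQ):\calT\QQ=\io\vc w\cdot\nabla_hf(\QQ)=0 .
\end{equation}

\noindent
{\bf The scheme.}~~We look for time-dependent grid functions $\vu\in V_h$,
$\QQ\in\calD$, $\ep>0$, and $P$ of mean zero, such that
\begin{align}
 \partial_t\vu+\calT\vu&=\Div_h(2\mu\DD+\Sigma-P\II)+\vc F,\label{s1}\\
 \partial_t\QQ+\calT\QQ&=\SSS+\Gamma\HH,\label{s2}\\
 \partial_t\ep+\calT\ep&=\Delta_h\hk(\vt)+r.\label{s3}
\end{align}
All quantities from Subsection~\ref{subsec:eqn} are now formed with $\nabla_h$
and $\Delta_h$. The elastic force is
\[
 F_i=-\tau_i^{-1}\big[\partial_i^+\QQ:\big(\chi_i\LL+(1-\chi_i)\tau_i\LL\big)\big],
\]
with the weights belonging to $\QQ$. We omit the index $h$ on the unknowns until
Subsection~\ref{subsec:limit}.

Let $\QQ(0)$ and $\ep(0)$ be the averages of $\QQ_0$ and $\ep_0$ over the cubes.
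Averaging commutes with $\nabla_h$, so $\nabla_h\QQ(0)\to\nabla\QQ_0$ in
$L^2(\Omega)$. Let $\vu(0)$ be the orthogonal projection of $\vu_0$ onto $V_h$.
A smooth solenoidal field is a uniform limit of elements of $V_h$: on each cube,
take the mean of its $i$th component over the lower face normal to $\vc e_i$. By
density, $\vu(0)\to\vu_0$ in $L^2(\Omega)$. Using Jensen's inequality for the
entropy, we conclude that
\begin{equation}\label{data}
 E(0)\to E_0\ \text{ in }L^1(\Omega),\qquad \io s(0)\ge\io s_0 .
\end{equation}

The fields $\Div_h(P\II)$ form the orthogonal complement of $V_h$ among grid
vector fields. Projecting \eqref{s1} onto $V_h$ therefore eliminates $P$ and
leaves an ordinary differential equation with continuous right hand side on an
open subset of a finite-dimensional space. Peano's theorem provides a local
solution.

\subsection{A priori estimates}\label{subsec:apriori}

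\noindent
{\bf Energy-entropy estimate.}~~Formulas \eqref{transp} and \eqref{prod} give
\begin{align*}
 \vu\cdot\calT\vu&=\textstyle\sum_j\partial_j^-\big(\frac12w_j\,\vu\cdot\tau_j\vu\big),\\
 \vu\cdot\vc F+\LL:\calT\QQ
   &=\textstyle\sum_j\partial_j^-\big(w_j(\widehat\QQ_j-\QQ):\LL\big),\\
 \partial_t\Phi+\LL:\partial_t\QQ
   &=\textstyle\sum_j\partial_j^-\big(\partial_j^+\QQ:\tau_j\partial_t\QQ\big).
\end{align*}
Multiply \eqref{s1} by $\vu$ and \eqref{s2} by $-\LL$, and add both to
\eqref{s3}. By \eqref{cancel}, the terms that are not divergences sum to
$-2\mu|\DD|^2+\HH:\SSS-\LL:(\SSS+\Gamma\HH)+r=0$. Thus
\begin{equation}\label{dener}
 \partial_tE=\Div_h\vc J+\Delta_h\hk(\vt),
\end{equation}
where
\begin{equation}\label{flux}
\begin{aligned}
 J_j={}&\textstyle\sum_i(2\mu\DD+\Sigma)_{ij}\,\tau_ju_i
   +\partial_j^+\QQ:\tau_j\partial_t\QQ-\frac12w_j\,\vu\cdot\tau_j\vu\\
  &-w_j\widehat\ep_j+w_j(\widehat\QQ_j-\QQ):\LL-Pw_j .
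\end{aligned}
\end{equation}
Next, multiply \eqref{s3} by $1/\vt$ and \eqref{s2} by $-f'(\QQ)$, add, and
integrate. By \eqref{tadmor},
\begin{equation}\label{dentr}
 \frac{\rm d}{{\rm d}t}\io s
  =\io\Big(\frac{2\mu|\DD|^2+\Gamma|\HH|^2}\vt+\Theta+\calN\Big),
\end{equation}
where $\Theta:=-\nabla_h\hk(\vt)\cdot\nabla_h\vt^{-1}\ge0$, and
$\calN:=\calT\eta-\eta'(\ep)\calT\ep\ge0$ by \eqref{upwind}.

So $\io E$ is constant and $\io s$ is nondecreasing. The set $\calD$ is bounded,
$\Gamma/\vt\ge\Gamma_1$, and
\begin{equation}\label{coerc}
 \ep-s\ge|\log\vt|+|f(\QQ)|-C .
\end{equation}
With \eqref{data}, this gives the following bounds, uniformly in $h$:
\begin{equation}\label{st1}
\begin{gathered}
 \vu,\ \nabla_h\QQ\ \text{ in }L^\infty L^2,\qquad
 \vt^m,\ \log\vt,\ f(\QQ)\ \text{ in }L^\infty L^1,\\
 \HH\ \text{ in }L^2,\qquad \Theta,\ \calN\ \text{ in }L^1 .
\end{gathered}
\end{equation}
For fixed $h$, the first line confines the solution to a compact subset of the
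state space. Hence it extends to $[0,T]$.

\medskip\noindent
{\bf Estimate of the temperature.}~~Put
$K(\vt)=\int_1^\vt y^{-1}\sqrt{\kappa(y)}\dd y$. If $\alpha\ge\beta$ are the
two values $\vt$ and $\tau_i\vt$, then
\begin{equation}\label{Theta}
 \Theta\ge|\nabla_hK(\vt)|^2,\qquad
 \Theta\ge c\,\frac{(1+\alpha)^k}{\alpha\beta}\,|\partial_i^+\vt|^2 .
\end{equation}
The first inequality is Cauchy--Schwarz, and the second follows from
$\alpha^{k+1}-\beta^{k+1}\ge\alpha^k(\alpha-\beta)$. By the bound on $\log\vt$,
at each time $|K(\vt)|\le C$ on at least half of $\Omega$. Hence \eqref{sob}
bounds $K(\vt)$ in $L^2L^6$. Since $\vt^{k/2}\le C(1+|K(\vt)|)$, H\"older's
inequality gives
\begin{equation}\label{st2}
 \iTo\vt^A\le\int_0^T\|\vt^{k/2}\|_6^2\,\|\vt^m\|_1^{2/3}\le C .
\end{equation}
Moreover, $|\partial_i^+\ep|\le C(1+\alpha)^{m-k/2}\Theta^{1/2}$ by
\eqref{Theta}. In view of \eqref{expo}, $\ep$ is bounded in $L^{3/2}$ and
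$\nabla_h\ep$ in $L^1$.

\medskip\noindent
{\bf Estimate of the singular potential.}~~Let $\omega$ be either $\vt$ or
$\vt\Gamma(\vt)$. Sum by parts and apply \eqref{key} to each pair of adjacent
cubes:
\begin{equation}\label{cross}
 \io\omega f'(\QQ):\Delta_h\QQ
  \le6\sum_i\io\frac{|\partial_i^+\omega|^2}{\min\{\omega,\tau_i\omega\}}
  \le C\io\Theta .
\end{equation}
The last step uses \eqref{Theta} and $k\ge3$, since the quotient is at most
$C(1+\alpha)^2|\partial_i^+\vt|^2/\beta$. Now square the identity
$\Delta_h\QQ-\BB=\HH-\lambda\QQ$ and take $\omega=\vt$:
\begin{equation}\label{st3}
 \iTo\big(|\nabla_h^2\QQ|^2+|\BB|^2\big)
  \le\iTo\big(|\HH-\lambda\QQ|^2+C\Theta\big)\le C .
\end{equation}
It follows that $\nabla_h\QQ$ is bounded in $L^4$, because $\QQ$ is bounded and
\[
 \|\partial_i^+\QQ\|_4^4
  =-\io\QQ:\partial_i^-\big(|\partial_i^+\QQ|^2\partial_i^+\QQ\big)
  \le C\|\partial_i^+\QQ\|_4^2\,\|\nabla_h^2\QQ\|_2 .
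\]
Hence $\vc F$ is bounded in $L^{4/3}$.

\medskip\noindent
{\bf Estimate of the velocity and the pressure.}~~Integrating \eqref{s3} gives
$\iTo r\le C$. We write
\[
 r=2\mu|\DD|^2+\Gamma|\LL|^2-\Gamma\BB:\Delta_h\QQ+\BB:(\SSS-\lambda\Gamma\QQ)
\]
and use \eqref{cross} with $\omega=\vt\Gamma$ for the third term. By \eqref{st2}
and \eqref{st3}, the last term has $L^1$ norm at most
$C(1+\|\nabla_h\vu\|_{L^2})$. Summation by parts gives
$2\|\DD\|_2^2=\|\nabla_h\vu\|_2^2+\|\Div_h\vu\|_2^2$. Therefore
\begin{equation}\label{st4}
 \iTo\big(|\nabla_h\vu|^2+\Gamma|\LL|^2\big)\le C .
\end{equation}
By \eqref{sob} and interpolation, $\vu$ is bounded in $L^{10/3}$ and in
$L^{8/3}L^4$. So $\calT\QQ$ is bounded in $L^{20/11}$. Since $\Gamma\HH$ is
bounded in $L^{2A/(A+2)}$, equation \eqref{s2} bounds $\partial_t\QQ$ in
$L^{18/11}$, which is all that the passage to the limit requires. In fact,
\begin{equation}\label{st5}
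 \|\partial_t\QQ\|_{L^{12/7}}\le C .
\end{equation}
For $A\ge12$ this follows from the same comparison. For $9<A<12$, see the
Appendix.

To bound $P$, solve $\Delta_h\phi=P$ and test \eqref{s1} with
$\vc z=(\partial_i^-\phi)_i$. This field is orthogonal to $V_h$, and it satisfies
$\tr\nabla_h\vc z=P$ and $\|\vc z\|_4\le C\|\nabla_h\vc z\|_2=C\|P\|_2$. We get
\[
 \|P\|_2\le C\big(\|\nabla_h\vu\|_2+\|\HH\|_2+\|\vu\|_4^2+\|\vc F\|_{4/3}\big),
\]
so $P$ is bounded in $L^{4/3}L^2$, and $P\vc w$ in $L^1$. By H\"older's
inequality, the other five terms of \eqref{flux} and $\hk(\vt)$ are bounded in
$L^q$, with $1/q$ equal respectively to
\begin{equation}\label{holder}
 \frac12+\frac3{10},\quad \frac14+\frac{11}{18},\quad \frac9{10},\quad
 \frac3{10}+\frac23,\quad \frac3{10}+\frac12,\quad \frac{k+1}A .
\end{equation}
All these numbers are smaller than $1$.

\subsection{Passage to the limit}\label{subsec:limit}

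We let $h\to0$, passing to subsequences without comment.

\medskip\noindent
{\bf Compactness.}~~We use the Aubin--Lions lemma in the following form
\cite[Corollary~4]{S}. Let $X\subset Y\subset Z$ be Banach spaces, the first
embedding compact. A family bounded in $L^1(0,T;X)$, whose time derivatives are
bounded in $L^1(0,T;Z)$, is relatively compact in $L^1(0,T;Y)$.

Take $X=BV(\Omega)$, $Y=L^1(\Omega)$ and $Z=H^{-4}(\Omega)$. The total variation
of a grid function $v$ is at most $C\|\nabla_hv\|_1$, and the operators
$\partial_i^\pm$ and $\Delta_h$ are uniformly bounded from $Y$ to $Z$. By
\eqref{s1}, \eqref{s2}, \eqref{dener} and the estimates above, the lemma applies
to $\vu_h$, $\QQ_h$, $\nabla_h\QQ_h$ and $E_h$. These therefore converge almost
everywhere, and so does $\ep_h=E_h-\frac12|\vu_h|^2-\Phi_h$. Thus
\[
 (\vu_h,\QQ_h,\nabla_h\QQ_h,\vt_h)\to(\vu,\QQ,\nabla\QQ,\vt)
 \quad\text{a.e. in }\Omega_T .
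\]
Fatou's lemma and \eqref{st1} show that $\log\vt$ and $f(\QQ)$ belong to
$L^\infty L^1$. In particular $\vt>0$ and $\QQ\in\calD$ a.e., and so
$\BB_h\to\vt f'(\QQ)$ a.e. Consequently,
\[
 \big(\nabla_h\vu_h,\nabla_h^2\QQ_h,\HH_h,\nabla_hK(\vt_h)\big)\rightharpoonup
 \big(\nabla\vu,\nabla^2\QQ,\HH,\nabla K(\vt)\big)\quad\text{weakly in }L^2,
\]
with $\HH$ given by \eqref{const}, and $\Div\vu=0$. Also
$\partial_t\QQ_h\rightharpoonup\partial_t\QQ$ in $L^{18/11}$ and
$P_h\rightharpoonup P$ in $L^{4/3}L^2$. Both $\log\vt$ and $\vt$ are Lipschitz
functions of $K(\vt)\in L^2H^1$. Together with \eqref{st1}--\eqref{st5}, this
gives the regularity of $\vu,\QQ,\vt$ required in Definition~\ref{def:weak}.

\medskip\noindent
{\bf The equations.}~~The shifts $\tau_i^{\pm1}$ change neither weak limits nor
limits in measure. In particular, the weights $\chi_i$ belonging to $\QQ_h$ tend
to $\frac12$ in measure. Each nonlinear term in \eqref{s1}, \eqref{s2} and
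\eqref{dener} is thus a product of factors converging in measure and at most one
factor converging weakly. By Vitali's theorem, such a product converges to the
product of the limits, weakly in $L^1$, provided the reciprocals of the
integrability exponents sum to less than $1$. This is the case in \eqref{s1}
and \eqref{s2}. By \eqref{holder} it is also the case in \eqref{dener}, apart
from the term $P_h\vc w_h$. That term converges because $\vc w_h\to\vu$ strongly
in $L^2$, hence in $L^4L^2$.

So \eqref{s2} yields \eqref{ord}. The limit of $\vc F_h$ is
\[
 -\nabla\QQ:\LL=\Div(\Phi\II-\nabla\QQ\odot\nabla\QQ),
\]
and \eqref{s1} yields \eqref{mom} with $p:=P-\Phi$. The mean of $p$ is bounded,
and $\Delta p=\Div\Div(\sigma+p\II-\vu\otimes\vu)$, where the tensor in
parentheses lies in $L^{5/3}$. Hence $p\in L^{5/3}$ by the Calder\'on--Zygmund
inequality. Finally, the limit of $\vc J_h$ is, by \eqref{ord},
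\[
 (2\mu\DD+\Sigma)\vu+\nabla\QQ:\partial_t\QQ
   -\big(\tfrac12|\vu|^2+\ep+P\big)\vu
 =\sigma\vu+\nabla\QQ:(\SSS+\Gamma\HH)-E\vu .
\]
So \eqref{dener} yields \eqref{ener}, and $E\in C([0,T];H^{-4}(\Omega))$. The
test functions in these limits need not vanish at $t=0$, so the initial
conditions follow from the convergence of the discrete data.

\medskip\noindent
{\bf The entropy inequality.}~~Integrate \eqref{dentr} over $(0,t)$, discard
$\calN$, and use \eqref{data} and \eqref{Theta}:
\[
 \int_0^t\!\!\io\Big(\frac{2\mu(\vt_h)}{\vt_h}|\DD_h|^2
   +\frac{\Gamma(\vt_h)}{\vt_h}|\HH_h|^2+|\nabla_hK(\vt_h)|^2\Big)
 \le\io\big(s_h(t)-s_0\big).
\]
By Egorov's theorem, the two coefficients converge uniformly to bounded limits
outside sets of arbitrarily small measure. Weak lower semicontinuity then shows
that the lower limit of the left hand side is at least the left hand side of
\eqref{entr}. For a.e.\ $t$ we have $\ep_h(t)\to\ep(t)$ in $L^1(\Omega)$ and
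$s_h(t)\to s(t)$ a.e.\ in $\Omega$. By \eqref{coerc}, Fatou's lemma applies to
$\ep_h(t)-s_h(t)$ and gives $\limsup\io s_h(t)\le\io s(t)$. This proves
\eqref{entr} and the theorem.\qed

\section{Properties of the Ball--Majumdar potential}\label{sec:BM}

For $\MM\in\TS$, with eigenvalues $\nu_1\le\nu_2\le\nu_3$, define
\[
 \Lambda(\MM)=\log\iS\ee^{\vn\cdot\MM\vn},\qquad
 \rho_\MM(\vn)=\ee^{\vn\cdot\MM\vn-\Lambda(\MM)},\qquad
 q_\MM(\vn)=\nu_3-\vn\cdot\MM\vn\ge0 .
\]
Let $d=d(\QQ)$ be the least eigenvalue of $\tQ$, so that $\calD=\{d>0\}$. The
first lemma collects standard facts (cf.\ \cite{BM,LX}). We prove it for
completeness.

\begin{lemm}\label{lem:basic}
On $\calD$, the function $f$ is smooth and bounded below, $f''$ is positive
definite, and $f\to+\infty$ as $d\to0$. If $\MM=f'(\QQ)$, then
$\tQ=\iS\vn\otimes\vn\,\rho_\MM$.
\end{lemm}

\begin{proof}
We have $\Lambda'(\MM)=\iS(\vn\otimes\vn-\frac13\II)\rho_\MM\in\calD$. The
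Hessian $\Lambda''(\MM)[\VV,\VV]$ is the variance of $\vn\cdot\VV\vn$ under
$\rho_\MM$, which is positive for $\VV\ne0$. For $\QQ\in\calD$ and $\MM\ne0$,
\[
 \lim_{t\to\infty}\Lambda(t\MM)/t=\nu_3>\MM:\tQ=\MM:\QQ .
\]
So the strictly convex function $\MM\mapsto\Lambda(\MM)-\MM:\QQ$ tends to
infinity along every ray and has a unique minimizer. Hence
$\Lambda':\TS\to\calD$ is a diffeomorphism. For any $\MM$ and any $\rho$
admissible in \eqref{f}, Jensen's inequality gives
$\iS\rho\log\rho\ge\iS\rho\log\rho_\MM=\MM:\QQ-\Lambda(\MM)$, with equality if
$\rho=\rho_\MM$. Therefore
\[
 f(\QQ)=\max_\MM\big(\MM:\QQ-\Lambda(\MM)\big),\qquad f'=(\Lambda')^{-1},
\]
and $f''$ is positive definite. The choice $\MM=0$ bounds $f$ from below. If
$\vc v$ is a unit vector with $\tQ\vc v=d\vc v$, the choice
$\MM=(\frac13\II-\vc v\otimes\vc v)/d$ gives
$f(\QQ)\ge-1-\log\iS\ee^{-n_1^2/d}$, which tends to $+\infty$ as $d\to0$.
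\end{proof}

The next lemma replaces the asymptotic analysis of \cite{FRSZ} and \cite{LX}.

\begin{lemm}\label{lem:moment}
For every $\MM\in\TS$ we have $\iS q_\MM^2\,\rho_\MM\le24$.
\end{lemm}

\begin{proof}
Take spherical coordinates $(\theta,\varphi)$ whose pole is an eigenvector for
$\nu_3$. Then $q:=q_\MM=b(\varphi)\sin^2\theta$ with $b\ge0$. For
$0\le\psi\le\pi/4$ we have $\sqrt2\sin\psi\le\sin2\psi\le2\sin\psi$. So the
substitution $\theta=2\psi$ gives
\[
 \int_0^{\pi/2}\ee^{-\frac b2\sin^2\theta}\sin\theta\dd\theta
 \le4\int_0^{\pi/4}\ee^{-b\sin^2\psi}\sin\psi\dd\psi .
\]
Integrating in $\varphi$ and using the symmetry between the hemispheres, we
obtain $\iS\ee^{-q/2}\le4\iS\ee^{-q}$. Since $\rho_\MM=\ee^{-q}/\iS\ee^{-q}$,
this reads $\iS\ee^{q/2}\rho_\MM\le4$. Finally, $\ee^{q/2}\ge1+q^2/8$.
\end{proof}

\begin{prop}\label{prop:key}
Inequality \eqref{key} holds.
\end{prop}

\begin{proof}
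Let $\rho$ and $\bar\rho$ be the densities associated with $f'(\QQ)$ and
$f'(\bQ)$, and let $q=q_{f'(\QQ)}$. By Lemma~\ref{lem:basic},
$\QQ-\bQ=\iS\vn\otimes\vn\,(\rho-\bar\rho)$. Constants integrate to zero against
$\rho-\bar\rho$, so the left hand side of \eqref{key} equals
\[
 \iS(\rho-\bar\rho)\Big(\beta\log\frac\rho{\bar\rho}-(\alpha-\beta)q\Big).
\]
Where $\rho\le\bar\rho$, both factors are nonpositive. Elsewhere, put
$y=1-\bar\rho/\rho>0$. Since $\log(\rho/\bar\rho)\ge y$, the integrand is at
least
\[
 \rho\,\big(\beta y^2-(\alpha-\beta)qy\big)
   \ge-\frac{(\alpha-\beta)^2}{4\beta}\,q^2\rho .
\]
Now apply Lemma~\ref{lem:moment}.
\end{proof}

\begin{osse}
To recover \eqref{hess}, choose the sign of $\VV$ so that $f'(\QQ):\VV\le0$. In
\eqref{key}, take $\bQ=\QQ-t\VV$, $\beta=1$ and
$\alpha=1+t|f'(\QQ):\VV|/12$. Dividing by $t^2$ and letting $t\downarrow0$ gives
\eqref{hess} with $c=1/24$.
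\end{osse}

\appendix
\section{The time derivative of $\QQ$ for $9<A<12$}

We prove \eqref{st5} for the solutions of \eqref{s1}--\eqref{s3}. Write
\eqref{s2} as
\[
 \partial_t\QQ=\GG-\Gamma\BB,\qquad \GG=\SSS+\Gamma\LL-\calT\QQ .
\]
By \eqref{st2} and \eqref{st4}, $\Gamma\LL$ is bounded in $L^{2A/(A+1)}$, so
$\GG$ is bounded in $L^{9/5}$. It remains to bound $\Gamma\BB$ in $L^{12/7}$.
A high temperature pushes $\QQ$ quickly away from $\partial\calD$. We show that
$\Gamma\BB$ can therefore be very large only shortly after a rise in
temperature or a burst of $\GG$, and that both events are rare.

\medskip\noindent
{\it Step 1: a differential inequality for $d$.}~~We claim that
\begin{equation}\label{dode}
 |f'(\QQ)|\le\frac4d,\qquad
 \partial_td\ge\frac{\Gamma_1\vt^2}{6d}-g,\qquad
 \text{where }g:=|\GG|+\tfrac12\vt\Gamma .
\end{equation}
Note that $g$ is bounded in $L^{9/5}$. The rate $1/d$ for $f'$ is known from
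\cite{LXZ}; here is a short proof of what we need. Work in an eigenbasis of
$\MM=f'(\QQ)$, and write $\rho=\rho_\MM$. By reflection symmetry, $\tQ$ is
diagonal. Symmetrizing in $n_1$ and $n_j$ shows that
$\iS(n_j^2-n_1^2)\rho\ge0$, so $d=\iS n_1^2\rho$. By Lemma~\ref{lem:moment},
\[
 \sqrt{24}\ge\iS q_\MM\rho=(\nu_3\II-\MM):\tQ\ge3\nu_3d .
\]
Since $|\MM|\le\sqrt6\,\nu_3$, the first inequality follows. Next,
$\nu_3\le-2\nu_1$, so
\[
 0=\iS\Div_{S^2}\big(\rho\,\nabla_{S^2}n_1^2\big)
  =\iS\big(2-6n_1^2+4n_1^2(\nu_1-\vn\cdot\MM\vn)\big)\rho
  \ge2-6d+12\nu_1d .
\]
Thus $-\nu_1\ge\frac1{6d}-\frac12$. Freeze the eigenbasis at time $t$. The
Lipschitz function $d$ is at most $\tQ_{11}$ at all times, with equality at $t$.
So, for a.e.\ $t$, $\partial_td=\GG_{11}-\vt\Gamma\nu_1$, and \eqref{dode}
follows.

\medskip\noindent
{\it Step 2: time translates of the temperature.}~~Fix a smooth nondecreasing
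$\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For
$R\ge R_0:=\max\{1,\|\vt_0\|_\infty\}$, let $z=\zeta(\vt/R)$. Then $z(0)=0$. The
function
\[
 y(t)=\io\big(\Theta+\calN+|\vu|^2+|\nabla_h\vu|^2+|\HH|^2+|\BB|^2\big)
\]
is bounded in $L^1(0,T)$. Extend $z$, $y$ and $g$ by zero to $t<0$, and put
$\gamma=\min\{m-1,1\}>\frac12$. We claim that, with $C$ independent of $R$ and
of $\ell>0$,
\begin{equation}\label{transl}
 \int_0^T\|z(t)-z(t-\ell)\|_2^2\dd t\le C\ell R^{-\gamma}.
\end{equation}
We follow the method of Alt and Luckhaus \cite{AL}. Write $z=b(\ep)$, so that
$\partial_tz=b'(\ep)(\Delta_h\hk+r-\calT\ep)$. The derivative $b'$ vanishes
unless $R\le\vt\le2R$. In that range ${\rm d}\ep/{\rm d}\vt$ is comparable to
$R^{m-1}$ and $K'$ to $R^{k/2-1}$. Hence
\[
 0\le b'\le CR^{-m},\qquad |b''|\le CR^{1-m}|\eta''|,\qquad
 |\nabla_hz|^2\le CR^{-k}\Theta .
\]
The second bound makes $CR^{1-m}\eta\pm b$ concave. Using \eqref{upwind}, we
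infer
\[
 |\partial_i^+b'|\le CR^{1-m}|\partial_i^+\vt^{-1}|,\qquad
 |b'\calT\ep-\calT z|\le CR^{1-m}\calN .
\]
Also $\io|\calT z|\le CR^{-k/2}y$ and $\io|b'r|\le CR^{1-m}y$. For a grid
function $\phi$ with $|\phi|\le1$,
\[
 |\partial_i^+\hk\;\partial_i^+(b'\phi)|
 \le|\partial_i^+\hk|\big(|\partial_i^+b'|
     +\min\{b',\tau_ib'\}|\partial_i^+\phi|\big)
 \le CR^{1-m}\big(\Theta+R^k|\nabla_h\phi|^2\big).
\]
Indeed, where the minimum is nonzero, both temperatures lie in $[R,2R]$, and so
$|\partial_i^+\hk|^2\le CR^{k+2}\Theta$. Altogether,
\[
 \Big|\io\phi\,\partial_tz\Big|
   \le CR^{-\gamma}\big(y+R^k\|\nabla_h\phi\|_2^2\big).
\]
Choose $\phi=z(t)-z(t-\ell)$, for which
$R^k\|\nabla_h\phi\|_2^2\le C(y(t)+y(t-\ell))$. Integrating over $(t-\ell,t)$
and then over $t\in(0,T)$ proves \eqref{transl}.

\medskip\noindent
{\it Step 3: level sets of $\Gamma\BB$.}~~For $N\ge2$, let
\[
 U_R=\{(t,x)\in\Omega_T:\ 2R\le\vt<4R,\ \Gamma|\BB|>N\}.
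\]
By \eqref{dode}, $d\le\delta:=C_1R^2/N$ on $U_R$, for a fixed $C_1$. Put
$\ell=48\delta^2/(\Gamma_1R^2)$. Then $\ell=CR^2/N^2$ and $\delta/\ell=cN$.
Averaging in time does not increase the $L^{9/5}$ norm, so the set where
$\int_{t-\ell}^tg>\delta$ has measure at most $CN^{-9/5}$.

Consider any other point $(t,x)\in U_R$, and let $I=(t-\ell,t)\cap(0,T)$. Since
$\partial_td\ge-g$, we have $d(\cdot,x)\le2\delta$ on $I$. Integrating
\eqref{dode} over $I$ gives
\[
 \frac{\Gamma_1}{12\delta}\int_I\vt^2\le d(t,x)+\int_Ig\le2\delta,
 \qquad\text{that is,}\qquad \int_I\vt^2\le\frac{\ell R^2}2 .
\]
So $z(\cdot,x)$ vanishes on at least half of $(t-\ell,t)$, while $z(t,x)=1$.
Hence $\frac1\ell\int_0^\ell|z(t,x)-z(t-t',x)|^2\dd t'\ge\frac12$. By
\eqref{transl}, such points form a set of measure at most $C\ell R^{-\gamma}$.
We have shown that
\[
 |U_R|\le C\big(R^{2-\gamma}N^{-2}+N^{-9/5}\big).
\]
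Sum this over $R=2^jR_0\le N^{4/21}$, $j\ge0$. Where $\vt<2R_0$ use \eqref{st3},
and where $\vt>N^{4/21}$ use \eqref{st2}. This gives
\[
 \big|\{\Gamma|\BB|>N\}\big|
 \le C\big(N^{\frac{4(2-\gamma)}{21}-2}+N^{-\frac95}\log N
     +N^{-2}+N^{-\frac{4A}{21}}\big).
\]
Since $\gamma>\frac12$ and $A>9$, all four exponents are smaller than $-12/7$.
Therefore $\Gamma\BB$ is bounded in $L^{12/7}$, and \eqref{st5} follows.\qed

\end{document}
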